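# 2-derivators and the universal property of ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homotopy 2-categories of diagrams in a complete and cocomplete $(\infty,2)$-category assemble into a *2-derivator*, a structure axiomatized in ordinary 2-category theory. We prove that the 2-derivator of $(\infty,1)$-categories is the free cocompletion of a point: cocontinuous morphisms from it to any 2-derivator $\mathbb D$ form a bicategory biequivalent to the underlying 2-category of $\mathbb D$. The axioms mention neither simplicial objects nor homotopy types. Coherent composition, the Segal condition and Rezk completeness all arise as consequences. This lifts the theorem of Heller and Cisinski on the homotopy theory of spaces by one dimension. We also prove that it lifts no further: the corresponding statement for $(\infty,n)$-categories is false for every $n\ge 2$.

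## 1 Introduction

Riehl and Verity [RV15, RV17a, RV17b] have shown that much of the theory of $(\infty,1)$-categories can be carried out in an ordinary 2-category, the homotopy 2-category of an ∞-cosmos. Adjunctions, fibrations, modules and pointwise Kan extensions are defined there using comma objects with a weak universal property, and the resulting theorems hold in each of the standard models. This raises a converse question. If 2-category theory is enough to reason about ∞-categories, does it also determine what they are? The axioms for an ∞-cosmos cannot answer this, since they presuppose quasi-categories. The unicity theorems of Toën [Toë05] and Barwick–Schommer-Pries [BSP21] start from a homotopy theory already equipped with generating cells that satisfy Segal-type conditions.

One dimension lower, the question has a celebrated answer. A *derivator*, in the sense of Grothendieck [Gro] and Heller [Hel88], is a system of ordinary categories related by Kan extensions. Heller and Cisinski [Cis08] proved that the free derivator on a point is the homotopy theory of spaces. Ordinary category theory therefore determines homotopy types without any choice of model; see [Shu21] for a discussion of this point of view.

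The aim of this paper is to prove the corresponding theorem for ∞-categories. A *2-derivator* $\mathbb D$ assigns a 2-category $\mathbb D(I)$ to each small category $I$. It satisfies the usual derivator axioms, read in 2-categories, and one more: each object has a weak copower with the walking arrow $\mathbf 2$. This is the dual of the arrow construction on which the calculus of modules in [RV17b] is based. The main example is the 2-derivator $\mathbb K$ in which $\mathbb K(I)$ is the homotopy 2-category of $I$-indexed diagrams of ∞-categories. Our main result, Theorem 5.4.1, is that for every 2-derivator $\mathbb D$, evaluation at the terminal ∞-category is a biequivalence
$$\mathrm{Hom}_!(\mathbb K,\mathbb D)\xrightarrow{\ \simeq\ }\mathbb D(\mathbf 1).$$
Thus ∞-categories act on every 2-derivator in an essentially unique way, and this property characterizes them. We do not assume that $\mathbb D$ comes from an $(\infty,2)$-category.

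The idea that 2-derivators should stand to ∞-category theory as derivators stand to homotopy theory is due to Di Vittorio [DV23]. His 2-derivators take simplicial categories as diagram shapes. Our shapes are ordinary categories, so that no simplicial structure is supplied in advance. We make no claim about how the two lists of axioms compare. The higher derivators of Raptis [Rap22] are different again, since their higher cells are invertible.

The difficulty is that a weak copower is not functorial and provides only a single arrow, whereas an action of ∞-categories requires a coherent cosimplicial object. In §3 we study *cones*, a kind of weak cocomma object. We show that cones are rigid and that they can be recognized pointwise. The second fact uses the dual of Riehl and Verity's description of an adjunction as an equivalence of modules.

In §4 we iterate the cone construction to produce simplices whose vertices are labelled by rational numbers. We then remove the labels by a Kan extension. The result is a coherent cosimplicial object, a directed analogue of a frame in a model category [Hov99]. In §5 we show that it satisfies the Segal and completeness conditions and is compatible with cylinders, and we deduce the main theorem.

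One might expect the pattern to continue, with $(\infty,n)$-categories freely generated by a point in a theory of derivators valued in weak $(n+1)$-categories. In §6 we show that it does not. For every $n\geq2$, Theorem 6.2.2 exhibits two inequivalent transformations between cocontinuous morphisms that agree at the point. The example comes from a complete and cocomplete $(\infty,n+1)$-category, so no choice of axioms admitting these can exclude it. The universal property therefore holds precisely for $n=0$ and $n=1$.

## 2 Background

In §2.1 we recall weak colimits in a 2-category, dualizing [RV15, §3]. In §2.2 we define 2-derivators and state the theorem of Heller and Cisinski. We use the elementary calculus of derivators as in [Gr13]. Coherence isomorphisms of pseudofunctors and pseudonatural transformations are suppressed from the notation. We write $[n]$ for a finite ordinal, with $\mathbf 1=[0]$ and $\mathbf 2=[1]$, and $\mathcal P(A)$ for the ∞-category of presheaves of spaces on $A$.

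### 2.1 Weak colimits

**2.1.1. Recall (smothering functors).** We call a functor *smothering* if it is essentially surjective, full and conservative. Such functors are bijective on isomorphism classes of objects, and are stable under composition and pseudo-pullback.

**2.1.2. Definition (weak colimits).** Let $\mathcal K$ be a 2-category and $N\colon\mathcal K\to\mathrm{CAT}$ a pseudofunctor, whose values we regard as categories of cocones. A cocone in $N(Z)$ is a *weak colimit* if the induced functor $\hom(Z,W)\to N(W)$ is smothering for all $W$. We refer to the three parts of this condition as *1-cell induction*, *2-cell induction* and *conservativity*. We use three cases.

- For the *weak colimit of a diagram* indexed by a free category, $N(W)$ is the category of pseudo-cocones. This includes weak pushouts, coequalizers and sequential colimits.
- For the *weak copower* of $X$ by a category $J$, we take $N(W)=\hom(X,W)^J$.
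- For the *weak cocomma* of $f\colon A\to B$ and $g\colon A\to C$, the objects of $N(W)$ are triples $(b,c,bf\Rightarrow cg)$.

Left biadjoints preserve all of these.

**2.1.3. Lemma.** *A 1-cell between two weak colimits for $N$ that carries the first cocone to an isomorph of the second is an equivalence.*

*Proof.* Precomposition with it is bijective on isomorphism classes of 1-cells into any $W$. ∎

**2.1.4. Recall (right adjoint right inverses).** A 1-cell $v\colon X\to C$ is a *rari* of $q\colon C\to X$ if $q\dashv v$ with invertible counit. Any isomorphism $qv\cong 1$ is then a counit, and $v$ is representably fully faithful. Whiskering with $q$ gives a bijection from 2-cells $f\Rightarrow vg$ to 2-cells $qf\Rightarrow g$.

Suppose that $qv\cong1$ and that there is a 2-cell $\eta\colon 1\Rightarrow vq$ with $q\eta$ and $\eta v$ invertible. Then $v$ is a rari of $q$. Indeed, after composing $\eta$ with $(\eta v)^{-1}q$ we may assume that $\eta v$ is the identity. Interchange then shows that the invertible 2-cell $q\eta$ is idempotent, hence also the identity.

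### 2.2 2-derivators

**2.2.1. Definition (2-prederivators).** We regard bicategories as a full subcategory $\mathrm{BICAT}$ of large $(\infty,2)$-categories. It is cartesian closed, and its internal hom $\mathrm{Ps}(\mathcal K,\mathcal L)$ consists of pseudofunctors, pseudonatural transformations and modifications. A map of bicategories is *fully faithful* if it is an equivalence on hom-categories.

A *2-prederivator* is a 2-functor $\mathbb D\colon\mathrm{Cat}^{\mathrm{op}}\to\mathrm{BICAT}$, strict or coherent. A morphism is a pseudonatural family of pseudofunctors. To keep track of the coherences, we define the bicategory of morphisms as the enriched end
$$\mathrm{Hom}(\mathbb E,\mathbb D)=\lim_{[k]\in\Delta}\ \prod_{I_0,\dots,I_k}\mathrm{Ps}\big(I_1^{I_0}\times\dots\times I_k^{I_{k-1}}\times\mathbb E(I_k),\ \mathbb D(I_0)\big).$$
The enriched Yoneda lemma [Hin20] gives $\mathrm{Hom}(\mathrm{Cat}(-,J),\mathbb D)\simeq\mathbb D(J)$.

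We write $\tau\mathcal K$ for the category obtained from a 2-category by identifying isomorphic 1-cells. Applying $\tau$ to the values of $\mathbb D$ gives an ordinary prederivator $\tau\mathbb D$.

**2.2.2. Definition (2-derivators).** A *2-derivator* is a 2-prederivator satisfying the following axioms.

1. (Der1) $\mathbb D$ carries coproducts to products, up to biequivalence.
2. (Der2) A 1-cell in $\mathbb D(I)$ is an equivalence, and a 2-cell is invertible, if this holds at every object of $I$.
3. (Der3) Each restriction $u^*$ has a left biadjoint $u_!$ and a right biadjoint $u_*$.
4. (Der4) The mates associated to comma squares are equivalences.
5. (Der5) If $F$ is the free category on a directed graph, the underlying diagram map $\mathbb D(F\times I)\to\mathrm{Ps}(F,\mathbb D(I))$ is surjective on objects up to equivalence and smothering on hom-categories.
6. (Der6) Every object of every $\mathbb D(I)$ has a weak copower by $\mathbf 2$, and restrictions preserve these.

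The first four axioms make $\tau\mathbb D$ a derivator. Outside of the quoted Theorem 2.2.6, we never use right Kan extensions.

**2.2.3. Example.** Let $\mathcal K$ be a complete and cocomplete $(\infty,2)$-category, and let $\mathbb D_{\mathcal K}(I)$ be the homotopy 2-category of $\mathcal K^I$. Axioms (Der1)–(Der4) follow from the pointwise formula for Kan extensions.

For (Der5), a diagram on a free category is just a diagram on its generating graph, and the hom-∞-category between two such diagrams is a homotopy pullback. The functor from the homotopy category of a homotopy pullback to the pseudo-pullback of the homotopy categories is smothering. Axiom (Der6) holds because $h(H^{\mathbf 2})\to(hH)^{\mathbf 2}$ is smothering for each ∞-category $H$. Both facts are proved in [RV15, §3.3].

We write $\mathbb K$ for the 2-derivator of $\mathcal K=\mathrm{Cat}_\infty$.

**2.2.4. Observation (colimits in a 2-derivator).** By (Der5) and (Der2), a diagram of free shape in $\mathbb D(I)$ has a coherent lift, unique up to equivalence. By (Der3) and (Der5), the homotopy colimit of this lift is a weak colimit of the diagram. The weak cocomma of $B\leftarrow A\to C$ is the weak colimit of the zigzag
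$$B\leftarrow A\to\mathbf 2\cdot A\leftarrow A\to C,$$
where $\mathbf2\cdot A$ is a weak copower. By (Der4) and (Der6), restrictions preserve all these weak colimits.

**2.2.5. Definition.** A morphism $\Phi$ of 2-derivators is *cocontinuous* if the mates $u_!\Phi\to\Phi u_!$ are equivalences and each $\Phi_I$ preserves weak copowers by $\mathbf 2$. It then preserves weak cocommas. These morphisms span a full sub-bicategory $\mathrm{Hom}_!(\mathbb E,\mathbb D)$.

**2.2.6. Theorem (Heller; Cisinski [Cis08, Corollaire 3.26]).** *For a small category $A$ and a derivator $\mathbb E$, evaluation at the Yoneda embedding is an equivalence from the category of cocontinuous morphisms $\mathrm{Ho}(\mathcal P(A)^{(-)})\to\mathbb E$ to $\mathbb E(A)$.*

**2.2.7. Observation.** For $Y\in\mathbb D(A)$, write $\Psi_Y$ for the corresponding morphism to $\tau\mathbb D$. We say that $Y$ *inverts* a map $f$ of presheaves if $\Psi_Y(f)$ is invertible. By cocontinuity and (Der2), these maps form a strongly saturated class.

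Hence if $Y$ inverts a set $S$ of maps, it inverts all $S$-local equivalences [Lur09, 5.5.4.15], and $\Psi_Y$ factors through a cocontinuous morphism out of the localization. In particular, suppose that $Y$ inverts every arrow in a diagram $G$ of presheaves indexed by a weakly contractible category. Then it inverts each map $G_r\to\operatorname{colim}G$.

## 3 Cones

The simplex $\Delta^{n+1}$ is obtained from $\Delta^n$ by adjoining a terminal object. This section studies the relative form of that construction, in which a map $Y\to X$ is freely given a right adjoint right inverse. The adjunction makes the construction rigid, although its universal property is weak.

### 3.1 Cones in a 2-category

**3.1.1. Definition (cones and cylinders).** A *cone-shaped diagram* consists of 1-cells
$$i\colon Y\to C,\qquad q\colon C\to X,\qquad v\colon X\to C$$
and an isomorphism $qv\cong1$. We put $p=qi$. A *map* of such diagrams is a triple $(f,h,g)$ of 1-cells out of $Y$, $C$ and $X$, commuting with $i,q,v$ up to isomorphisms compatible with $qv\cong1$.

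The diagram is a *cone on $p$* if there is a 2-cell $\gamma\colon i\Rightarrow vp$, with $q\gamma$ the identity, that displays $C$ as a weak cocomma of $1_Y$ and $p$. Any weak cocomma of $1_Y$ and $p$ gives a cone, with $q$ induced by the cocone $(p,1,\mathrm{id})$.

A *cylinder* on $X$ is a cone on $1_X$, that is, a weak copower $\gamma\colon v_0\Rightarrow v_1$ together with its projection $q$.

For example, $\Delta^n\to\Delta^{n+1}\rightleftarrows\Delta^0$ is a cone in $\mathbb K(\mathbf 1)$, by the comparison between the two joins [Lur09, 4.2.1.2].

**3.1.2. Lemma.**

1. *In a cone, $v$ is a rari of $q$. In particular, $\gamma$ is unique.*
2. *If $(f,h,g)$ is a map of cones and $f,g$ are equivalences, then so is $h$.*
3. *Given a cone on $p$ and a cone-shaped diagram in which $v'$ is a rari of $q'$, any pseudo-commutative square $(f,g)\colon p\to p'$ extends to a map $(f,h,g)$.*

*Proof.* For (1), 2-cell induction gives $\eta\colon1\Rightarrow vq$ with $\eta i=\gamma$ and $\eta v=\mathrm{id}$. By conservativity $q\eta$ is invertible, so Recollection 2.1.4 applies.

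For (2), the 2-cells $h\gamma$ and $\gamma'f$ have the same whiskering with $q'$, so they are equal. Now apply Lemma 2.1.3.

For (3), let $\gamma'\colon i'\Rightarrow v'p'$ be the 2-cell with $q'\gamma'=\mathrm{id}$, and induce $h$ from the cocone $(i'f,v'g,\gamma'f)$. The cocones of $q'h$ and $gq$ are both isomorphic to $(gp,g,\mathrm{id})$. By 2-cell induction and conservativity, this isomorphism lifts to the required isomorphism $q'h\cong gq$. ∎

The next lemma is dual to a special case of the characterization of adjunctions by equivalences of comma objects [RV15, §4].

**3.1.3. Lemma.** *Suppose $qv\cong 1$. Let $R(W)$ be the category of triples $(\varphi,w,\varphi\Rightarrow wq)$ and $L(W)$ the category of triples $(\varphi,w,\varphi v\Rightarrow w)$. Let $\kappa\colon R\to L$ be given by whiskering with $v$. Suppose the weak cocommas $\bar R$ and $\bar L$ exist, and let $k\colon\bar L\to\bar R$ be induced by $\kappa$. The following are equivalent.*

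1. *$v$ is a rari of $q$.*
2. *Each $\kappa_W$ is an isomorphism of categories.*
3. *$k$ is an equivalence.*

*Proof.* If $q\dashv v$, then $v^*\dashv q^*$ and $\kappa$ is the transposition bijection. Conversely, (2) gives $\eta\colon1\Rightarrow vq$ with $\eta v=\mathrm{id}$. Then $q\eta=\mathrm{id}$, since both have the same whiskering with $v$.

Lemma 2.1.3 gives (2)⇒(3). If $k$ is an equivalence, then $\hom(\bar R,W)\to R(W)\to L(W)$ is smothering, so $\kappa_W$ is essentially surjective and full. It is also faithful, because it commutes with the faithful projections to $\hom(C,W)\times\hom(X,W)$. Isomorphisms lift uniquely along these projections and their fibres are discrete. So the equivalence $\kappa_W$ is bijective on fibres. ∎

**3.1.4. Lemma (pasting).** *Suppose weak pushouts and weak cocommas exist. Let $C$ be a cone on $p\colon Y\to X$, let $u$ be a rari of $p$, and let $(u,h,1_X)$ be a map to this cone from a cylinder $E$ on $X$. Then $i$ and $h$ display $C$ as a weak pushout of $Y\xleftarrow{u}X\xrightarrow{v_0}E$.*

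*Proof.* A weak pushout $Z$ of this span is a weak colimit for the cocones $(\varphi,w,\varphi u\Rightarrow w)$. By Lemma 3.1.3, applied to $p\dashv u$, so is $C$. The induced map $Z\to C$ matches the two cocones, since $h\gamma_E=\gamma_Cu$ by uniqueness. It is therefore an equivalence. ∎

### 3.2 Cones in a 2-derivator

From now until the end of §5, $\mathbb D$ is a fixed 2-derivator.

**3.2.1. Proposition.** *Consider $q$ and $v$ in $\mathbb D(I)$ with $qv\cong1$.*

1. *$v$ is a rari of $q$ if and only if this holds at each object of $I$.*
2. *A cone-shaped diagram in $\mathbb D(I)$ is a cone if and only if it is a cone at each object of $I$.*
3. *Homotopy colimits of pointwise raris are raris, and homotopy colimits of pointwise cones are cones.*

*Proof.* Restrictions preserve the comparison map $k$ of Lemma 3.1.3, so (1) follows from (Der2).

Restrictions also preserve cones. Conversely, suppose the diagram is pointwise a cone. By (1) and Lemma 3.1.2(1), $v$ is a rari of $q$. Lemma 3.1.2(3) gives a map to our diagram from a cone on $p$ in $\mathbb D(I)$, which is the identity on $Y$ and $X$. It is pointwise an equivalence by Lemma 3.1.2(2), hence an equivalence.

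For (3), apply (1) and (2) and then the left biadjoint $\mathbb D(I)\to\mathbb D(\mathbf1)$. ∎

By (Der4), taking homotopy colimits commutes with passing to underlying diagrams. So (3) applies equally to coherent diagrams in $\mathbb D(I\times A)$ whose underlying $A$-diagrams contain the raris or cones in question.

## 4 Directed frames

Our goal in this section is to extend each object of $\mathbb D(\mathbf1)$ to a coherent cosimplicial object built from cones. A direct construction would have to solve infinitely many coherence problems. We avoid them by giving the vertices distinct labels, as in Segal's unravelling of a category [Seg68]. A new label can be added by forming a single cone in a 2-category of diagrams.

### 4.1 An approximation lemma

The following variant of the approximation theorems of Waldhausen [Wal85] and Cisinski [Cis10] reduces uniqueness statements to existence statements.

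**4.1.1. Lemma.** *Let $\mathcal E\subset\mathbb D(A)$ be a full sub-2-category closed under equivalences and homotopy colimits, and let $F\colon\mathcal E\to\mathbb D(\mathbf 1)$ be evaluation at an object of $A$. If $\tau F$ is essentially surjective, full and conservative, then it is an equivalence. If $\mathcal E$ is also closed under cylinders, then $F$ is a biequivalence.*

*Proof.* Suppose $n\colon Z\to N$ lies in $\mathcal E$ and $r\,F(n)\cong1$. Then $r\cong F(r')$ for some $r'$, and $r'n$ is an equivalence. We use this observation three times, for a parallel pair $f,g\colon Y\to Z$ in $\mathcal E$.

First suppose $Ff\cong Fg$, and let $n$ be the weak coequalizer of $f$ and $g$. Then $Fn$ has a retraction. Since $r'nf\cong r'ng$, we get $f\cong g$. This proves the first claim.

Now assume closure under cylinders, and let $\alpha\colon Ff\Rightarrow Fg$. Form the weak pushout $N$ of $Z\leftarrow Y\sqcup Y\to\mathbf2\cdot Y$, with its 2-cell $\lambda\colon nf\Rightarrow ng$. The pair $(1,\alpha)$ induces $r\colon FN\to FZ$ and an isomorphism $r\,Fn\cong1$ that carries $r\,F\lambda$ to $\alpha$. As $r'n$ is an equivalence, $r'\lambda=r'n\beta$ for some $\beta\colon f\Rightarrow g$. Then $F\beta=\alpha$.

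Finally, let $\alpha,\beta\colon f\Rightarrow g$ have $F\alpha=F\beta$. The weak pushout $U$ of two cylinders along $Y\sqcup Y$ is a weak copower of $Y$ by a parallel pair of arrows. Let $e\colon U\to Z$ classify $(\alpha,\beta)$ and let $\nabla\colon U\to\mathbf2\cdot Y$ classify $(\gamma,\gamma)$. Their weak pushout $n\colon Z\to N$ satisfies $n\alpha=n\beta$. Since $Fe$ factors through $F\nabla$ up to isomorphism, $Fn$ has a retraction. Hence $\alpha=\beta$. ∎

### 4.2 Labelled frames

For $S\subset\mathbb Q$, let $P(S)$ be the poset of finite subsets of $S$. Let $P^+(S)$ be obtained by adjoining a new top element $\top$.

**4.2.1. Definition (labelled frames).** An object $Y\in\mathbb D(P^+(S))$ is a *labelled frame* if:

- $Y_\emptyset$ is initial;
- each map $Y_{\{m\}}\to Y_\top$ is an equivalence, which we use to identify these two objects;
- whenever $T\ne\emptyset$ and $m>\max T$, the diagram $Y_T\to Y_{T\cup\{m\}}\rightleftarrows Y_\top$ is a cone, with $v$ given by the inclusion of $\{m\}$.

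These span a full sub-2-category $\mathrm{Fr}(S)$.

**4.2.2. Observation.** Labelled frames are stable under restriction to subsets of $S$. They are closed under homotopy colimits by Proposition 3.2.1. Evaluation at $\top$ reflects equivalences between them, by Lemma 3.1.2(2) and induction on $|T|$.

If $t=\max T$, then $Y_{\{t\}}\to Y_T$ is a rari of $Y_T\to Y_\top$. Lemma 3.1.4 therefore shows that for $m>t$ the canonical map
$$Y_T\sqcup_{Y_{\{t\}}}Y_{\{t,m\}}\longrightarrow Y_{T\cup\{m\}}$$
from the homotopy pushout is an equivalence. This is the Segal condition.

**4.2.3. Proposition.** *If $S$ is finite, evaluation at $\top$ is an equivalence $\tau\mathrm{Fr}(S)\to\tau\mathbb D(\mathbf1)$.*

*Proof.* By Lemma 4.1.1 it suffices to prove that evaluation is essentially surjective and full. For $S=\emptyset$, the frames are the left Kan extensions from $\top$. For the inductive step, let $m>S$ and put $A=P(S)$, so that $P(S\cup\{m\})=A\times\mathbf2$.

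The functor $A\times[2]\to P^+(S\cup\{m\})$ that collapses $A\times\{2\}$ to $\top$ has a rari, which sends $\top$ to $(S,2)$. Restriction along the collapse is therefore fully faithful. Its image consists of the diagrams that invert the arrows of $A\times\{2\}$. The same holds for $A\times\mathbf2\to P^+(S)$.

So we may regard a frame on $S\cup\{m\}$ as an object of $\mathbb D(A\times[2])$, with underlying diagram $Y^0\to Y^1\to Y^2$ in $\mathbb D(A)$. The composite $Y^0\to Y^2$ is its restriction to $S$, and $Y^2$ is constant at an object $X$. Since $\emptyset$ is initial in $A$, the constant diagram functor is left biadjoint to evaluation at $\emptyset$. The equivalence $Y^1_\emptyset\simeq X$ thus transposes to a section $v\colon Y^2\to Y^1$, naturally in the frame. By Proposition 3.2.1, the frame conditions that involve $m$ say exactly that $Y^0\to Y^1\rightleftarrows Y^2$ is a cone in $\mathbb D(A)$.

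Given a frame on $S$, form a cone on $Y^0\to Y^2$ in $\mathbb D(A)$, and lift $Y^0\to Y^1\to Y^2$ to a coherent diagram by (Der5). A cone on a map out of an initial object has $q$ an equivalence, so $Y^1_\emptyset\simeq X$. The section of the cone agrees with the one described above, since both are determined by their component at $\emptyset$. The lift is therefore a frame extending the given one.

Given two frames on $S\cup\{m\}$ and a map between their values at $\top$, the inductive hypothesis extends it to their restrictions to $S$. Lemma 3.1.2(3) extends it further to a map of the cones in $\mathbb D(A)$. By (Der5), this lifts to a map of frames. ∎

It follows that $\tau\mathrm{Fr}(S')\to\tau\mathrm{Fr}(S)$ is an equivalence for *every* inclusion of finite sets $S\subset S'$. So labels may now be inserted in any position.

**4.2.4. Proposition.** *Evaluation $\tau\mathrm{Fr}(\mathbb Q)\to\tau\mathbb D(\mathbf1)$ is essentially surjective and full.*

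*Proof.* Write $\mathbb Q$ as an increasing union of finite sets $S_k$, and let $\iota_k\colon P^+(S_k)\to P^+(\mathbb Q)$ be the full inclusions.

Given $X$, choose frames $Y^k$ on $S_k$ with value $X$ at $\top$, each extending the last. By adjunction we obtain a sequence
$$\iota_{0!}Y^0\to\iota_{1!}Y^1\to\cdots.$$
After restriction to $P^+(S_k)$, all its maps from the $k$th onwards are equivalences. The homotopy colimit of a coherent lift therefore restricts to $Y^k$ for each $k$, and so is a frame.

Given frames $Y,Y'$ and a map $\varphi\colon Y_\top\to Y'_\top$, Proposition 4.2.3 gives extensions $\iota_k^*Y\to\iota_k^*Y'$ that are compatible up to isomorphism. The sequence $\iota_{k!}\iota_k^*Y$ thus has cocones to both $Y$ and $Y'$. The map from its weak colimit to $Y$ is an equivalence, by the argument just given. We obtain a map $Y\to Y'$ with component $\varphi$ at $\top$. ∎

### 4.3 Removing the labels

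Let $R=P^+(\mathbb Q)\setminus\{\emptyset\}$. Left Kan extension identifies $\mathbb D(R)$ with the diagrams on $P^+(\mathbb Q)$ that are initial at $\emptyset$. We use this to regard labelled frames as objects of $\mathbb D(R)$. Let $j\colon R\to\Delta$ send $T$ to its order type and $\top$ to $[0]$.

**4.3.1. Definition (directed frames).** An object $Z\in\mathbb D(\Delta)$ is a *directed frame* if $j^*Z$ is a labelled frame. Equivalently, each diagram $Z^n\to Z^{n+1}\rightleftarrows Z^0$ is a cone, where the maps into $Z^{n+1}$ are the last coface and the last vertex. These span a full sub-2-category $\mathrm{DFr}$.

Fix $n\geq0$. Let $\Sigma$ be the poset of pairs $(T,f)$, with $T\subset\mathbb Q$ finite and $f\colon T\to[n]$ a monotone surjection, ordered by extension.

**4.3.2. Lemma.** *For any finite $U\subset\mathbb Q$, possibly empty, and any monotone $g\colon U\to[n]$, the subposet of $\Sigma$ consisting of extensions of $g$ is weakly contractible.*

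*Proof.* The subposet is nonempty, because $\mathbb Q$ is dense and has no endpoints. We show that the inclusion of any finite subposet is null-homotopic, by modifying the fibres over $a=0,\dots,n$ in turn.

Suppose that all members of our finite family have the same fibres over $0,\dots,a-1$. Choose a rational $x$ above these common fibres and below every other point that occurs in the family. Add $x$ to the fibre over $a$ in each member. Then delete from that fibre every point other than $x$ and the points of $g^{-1}(a)$. Both operations are monotone, and each is comparable to its input. After the last step the family is constant. ∎

**4.3.3. Proposition.** *For a labelled frame $Y\in\mathbb D(R)$, the unit $Y\to j^*j_!Y$ is an equivalence.*

*Proof.* Write $y$ for the Yoneda embedding of $R$, so that $y(\top)$ is the terminal presheaf. Let $B=\Delta(j-,[n])$. Since $\Psi_Y$ is cocontinuous, it suffices to show that $Y$ inverts $y(T)\to B$ whenever $|T|=n+1$. The unit at $\top$ is the image of an isomorphism.

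For $r=(T,f)\in\Sigma$, let $G_r\subset B$ be the subpresheaf consisting of $B(\top)$, the constant maps, and the restrictions of $f$. Writing $T_a=f^{-1}(a)$, it is the homotopy pushout of
$$y(T)\longleftarrow\coprod_a y(T_a)\longrightarrow\coprod_a y(\top).$$
If $f$ is bijective, then $Y$ inverts $y(T)\to G_r$, since it inverts each $y\{t\}\to y(\top)$.

For each element of $B$, the poset of those $r$ for which it lies in $G_r$ is weakly contractible, by Lemma 4.3.2. Hence $B=\operatorname{colim}_\Sigma G_r$ in $\mathcal P(R)$. As $\Sigma$ is weakly contractible, Observation 2.2.7 reduces us to showing that $Y$ inverts $G_r\to G_{r'}$ when $r'$ has one more point $t$ than $r$.

Let $H_r\subset G_r$ consist of $B(\top)$, the constant maps, and the $n$ edges $\{\max T_{a-1},\min T_a\}$. It is obtained from the pushout above by replacing $y(T)$ and each $y(T_a)$ by its spine. By Observation 4.2.2, $Y$ inverts spine inclusions, so it inverts $H_r\to G_r$. If $H_r=H_{r'}$, we are done.

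Otherwise $t$ lies between $s=\max T_{a-1}$ and $u=\min T_a$ for some $a$. Suppose it joins the fibre of $s$; the other case is the same with the roles of the two edges exchanged. Put
$$M=H_r\cup y\{s,t,u\}\subset G_{r'}.$$
The inclusion $H_{r'}\to M$ is a pushout of a spine inclusion, so $Y$ inverts $M\to G_{r'}$. It remains to show that $Y$ inverts $H_r\to M$.

This map is a pushout of the left-hand map in
$$G_{s|u}\longrightarrow G_{st|u}\longleftarrow G_{t|u},$$
where these are the presheaves $G$ for $n=1$ with the indicated fibres. Each of the three has two maps from $y(\top)$ and one map to $y(\top)$, and so forms a cone-shaped diagram. The outer two are sent by $\Psi_Y$ to cylinders, by the definition of a frame. The right-hand map is of the form $H\to G$, so it is inverted, and the middle term is also sent to a cylinder. The left-hand map is thus sent to a map of cylinders, which is an equivalence by Lemma 3.1.2(2). ∎

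**4.3.4. Corollary.** *Directed frames are closed under homotopy colimits, and evaluation at $[0]$ is an essentially surjective, full and conservative functor $\tau\mathrm{DFr}\to\tau\mathbb D(\mathbf1)$.*

*Proof.* By Proposition 4.3.3, $j_!$ is a fully faithful map $\mathrm{Fr}(\mathbb Q)\to\mathrm{DFr}$. Its right biadjoint $j^*$ reflects equivalences, because $j$ is surjective on objects. So $j^*$ is a biequivalence. Now apply Observation 4.2.2 and Proposition 4.2.4. ∎

## 5 The universal property

A cosimplicial object can be paired with any simplicial set. For a directed frame, we show that this pairing respects weak categorical equivalences (§5.1) and cylinders (§5.2). In §5.3 we show that this is enough to define it on non-invertible 2-cells.

### 5.1 The Segal and completeness conditions

Let $\mathbb S$ be the 2-prederivator $I\mapsto\mathrm{sSet}^I$, whose values have only identity 2-cells.

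**5.1.1. Lemma.** *Restriction $\mathrm{Hom}(\mathbb S,\mathbb D)\to\mathbb D(\Delta)$ has a fully faithful left biadjoint $Z\mapsto\Phi_Z$. A morphism $\Phi$ lies in its image if and only if*
$$\operatorname*{hocolim}_{\Delta^n\to A}\Phi(\Delta^n)\to\Phi(A)$$
*is an equivalence for every simplicial set $A$. Moreover, $\tau\Phi_Z$ is the restriction of $\Psi_Z$ to simplicial sets.*

*Proof.* The category $\mathrm{sSet}$ is the filtered union of its small full subcategories $\mathcal C$ containing $\Delta$. By the Yoneda lemma, $\mathrm{Hom}(\mathbb S,\mathbb D)\simeq\lim_{\mathcal C}\mathbb D(\mathcal C)$. By (Der4), the left Kan extensions along the inclusions $\Delta\subset\mathcal C$ are fully faithful, compatible with restriction, and have the stated image. They assemble into the required biadjoint.

Each simplicial set is the colimit of its simplices in $\mathcal P(\Delta)$. So the restriction of $\Psi_Z$ is also left Kan extended from $Z$. ∎

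Until the end of §5.2, fix a directed frame $Z$. Write $\Phi=\Phi_Z$ and $X=Z^0$. Let $E=Z^1$ be the cylinder on $X$, with its 2-cell $\gamma$.

**5.1.2. Observation.** By Observation 4.2.2, $Z$ inverts the spine inclusions. So $Z^n$ is the weak colimit of a chain of $n$ cylinders, and hence a weak copower of $X$ by $[n]$.

Let $\gamma_{ab}$ be the image of $\gamma$ along the edge $ab$ of $Z^n$; it is an identity if the edge is degenerate. In $Z^2$ we have $\gamma_{12}\gamma_{01}=\gamma_{02}$, since both sides lie over the identity of $X$ and the last vertex is a rari. Thus the $\gamma_{ab}$ form the universal functor $[n]\to\hom(X,Z^n)$, and the cosimplicial operators are compatible with these functors.

It follows that if $d$ is a rari of $s$ in $\Delta$, the same is true of their images under $Z$. Indeed, the unit $1\le ds$ lifts by 2-cell induction, and its two whiskerings are invertible by conservativity.

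**5.1.3. Proposition.** *$\Phi$ carries weak categorical equivalences to equivalences.*

*Proof.* Let $\mathrm{Eq}$ be obtained from $\Delta^3$ by collapsing each of the edges $02$ and $13$ to a point. The ∞-category $\mathrm{Cat}_\infty$ is the localization of $\mathcal P(\Delta)$ at the spine inclusions and the map $\mathrm{Eq}\to\Delta^0$. This localization sends a simplicial set to the ∞-category it presents [Rez10, §10], [JT07]. So we need only show that a vertex $X\to\Phi(\mathrm{Eq})$ is an equivalence.

By Lemma 3.1.3, the functor $q^*\colon\hom(X,W)\to\hom(E,W)$ is fully faithful. By the weak universal property of $E$, its essential image consists of those $\varphi$ for which $\varphi\gamma$ is invertible.

Now $\Phi(\mathrm{Eq})$ is a weak pushout of $Z^3\leftarrow E\sqcup E\to X\sqcup X$. Its category of cocones is therefore equivalent to the full subcategory of $\hom(Z^3,W)$ spanned by those $\psi$ that invert $\gamma_{02}$ and $\gamma_{13}$. By the 2-of-6 property, such a $\psi$ inverts every $\gamma_{ab}$. This subcategory maps by a smothering functor to the category of strings of isomorphisms in $\hom(X,W)^{[3]}$, which is equivalent to $\hom(X,W)$.

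Hence restriction to a vertex, $\hom(\Phi(\mathrm{Eq}),W)\to\hom(X,W)$, is smothering for all $W$. The vertex is therefore an equivalence. ∎

### 5.2 Compatibility with cylinders

An iterated weak copower need not be a weak copower by the product category, so the following lemma is not formal. It says that the cylinder on a cylinder is the union of two triangles.

**5.2.1. Lemma.** *The object $Q=\Phi(\Delta^1\times\Delta^1)$ is a cylinder on $E$. Its ends $b,t\colon E\to Q$ are the rows $\Delta^1\times\{0\}$ and $\Delta^1\times\{1\}$, and its projection $q$ is the first projection.*

*Proof.* The object $Q$ is the homotopy pushout of the triangles $U=(00,01,11)$ and $L=(00,10,11)$ along the diagonal.

By Observation 5.1.2, the diagonal of $L$ is a rari of the retraction that sends $10$ to $11$. By Proposition 3.2.1(3), the inclusion $U\to Q$ is then a rari of the corresponding retraction $Q\to U$. Likewise, the top row of $U$ is a rari of the projection $U\to E$. Composing, $t$ is a rari of $q$.

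Let $\delta\colon b\Rightarrow t$ be the 2-cell with $q\delta=\mathrm{id}$. By uniqueness, its components at the two vertices of $E$ are the 2-cells $\gamma$ of the two columns. So $\delta$ and $\gamma$ give a commutative square $\Gamma$ in $\hom(X,Q)$, which restricts to the universal functor on each triangle.

Let $S$ be a cylinder on $E$, with 2-cell $\delta'\colon b'\Rightarrow t'$ and projection $q'$. Let $\Gamma'$ be the corresponding square in $\hom(X,S)$. The 2-cell $\delta$ induces $k\colon S\to Q$ with $k\Gamma'\cong\Gamma$. We must show that $k$ is an equivalence.

Choose maps $U\to S$ and $L\to S$ classifying the two triangles of $\Gamma'$. Their restrictions to the diagonal classify the same arrow, so they are isomorphic compatibly with its endpoints. We obtain $l\colon Q\to S$ with $l\Gamma\cong\Gamma'$.

*The composite $lk$ is an equivalence.* The isomorphism $l\Gamma\cong\Gamma'$ lifts on the rows to isomorphisms $lb\cong b'$ and $lt\cong t'$. These transport $l\delta$ to a 2-cell $\sigma\colon b'\Rightarrow t'$ having the same components as $\delta'$ at the vertices of $E$. By conservativity, $q'\sigma\colon1_E\Rightarrow1_E$ is invertible. Since $t'$ is a rari of $q'$, we have $\sigma=\delta'\cdot b'(q'\sigma)$. Thus $lk\delta'\cong\delta'$ in $\hom(E,S)^{\mathbf2}$, and so $lk\cong1$.

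*The composite $kl$ is an equivalence.* Since $kl\Gamma\cong\Gamma$, the restrictions of $kl$ to $U$ and $L$ are isomorphic to the inclusions. So the cocone classified by $kl$ differs from the universal one only by an automorphism of the diagonal $E\to Q$. The inclusion $U\to Q$ is a rari, hence representably fully faithful, so this automorphism comes from one of $E\to U$. The cocone of $kl$ is thus the universal cocone composed with an automorphism of the span $U\leftarrow E\to L$. It is again a weak pushout, and Lemma 2.1.3 applies. ∎

**5.2.2. Proposition.** *For every $A\in\mathrm{sSet}^I$, the diagram $\Phi_I(A)\rightrightarrows\Phi_I(A\times\Delta^1)\to\Phi_I(A)$ is a cylinder in $\mathbb D(I)$.*

*Proof.* By Proposition 3.2.1(2) we may assume $I=\mathbf1$. The class of simplicial sets with this property is invariant under weak categorical equivalences, by Proposition 5.1.3. By Proposition 3.2.1(3), it contains any simplicial set that is a colimit in $\mathcal P(\Delta)$ of its members. It contains $\Delta^0$ by definition and $\Delta^1$ by Lemma 5.2.1. So it contains the spines, then the simplices, and then every simplicial set. ∎

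### 5.3 Non-invertible 2-cells

It is classical that strict copowers by $\mathbf2$ allow 2-cells to be treated as 1-cells [Kel82]. We need a weak version of this principle. Write $\mathcal K_0$ for the sub-2-category of $\mathcal K$ with all its 1-cells but only its invertible 2-cells.

**5.3.1. Lemma.** *Suppose every object of $\mathcal K$ has a cylinder. For any 2-category $\mathcal L$, restriction $\mathrm{Ps}(\mathcal K,\mathcal L)\to\mathrm{Ps}(\mathcal K_0,\mathcal L)$ is fully faithful. Its essential image consists of those $F$ for which $Fv_1$ is a rari of $Fq$ for every cylinder.*

*Proof.* Let $\theta\colon F\Rightarrow G$ be a transformation between the restrictions of two pseudofunctors on $\mathcal K$. Up to invertible 2-cells, every 2-cell of $\mathcal K$ is a whiskering of the 2-cell $\gamma$ of a cylinder. So it is enough to check that $\theta$ is natural for $\gamma$. This is an equation between 2-cells whose target factors through the rari $Gv_1$. It may be checked after whiskering with $Gq$, where it becomes naturality for the invertible 2-cell $q\gamma$. The definition of a modification does not involve the 2-cells of $\mathcal K$. This proves full faithfulness.

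The stated condition on $F$ is necessary, since pseudofunctors preserve raris. Assume it, and let $\gamma^F\colon Fv_0\Rightarrow Fv_1$ be the unique 2-cell over the identity. Given $\alpha\colon f\Rightarrow g\colon X\to Y$, choose a map $a$ out of a cylinder on $X$, together with isomorphisms $av_0\cong f$ and $av_1\cong g$ that carry $a\gamma$ to $\alpha$. Define $F\alpha$ by transporting $(Fa)\gamma^F$ along these isomorphisms.

Any two choices of $a$ are compatibly isomorphic, so they give the same result. By Lemma 3.1.2(3), each $h\colon X'\to X$ extends to a map of cylinders, and by uniqueness its image under $F$ is compatible with $\gamma^F$. Taking $h=1$ shows that $F\alpha$ is independent of the cylinder. For general $h$ we obtain $F(\alpha h)=(F\alpha)(Fh)$. Compatibility with whiskering on the other side is immediate. Taking $a=fq$ shows that the definition agrees with $F$ on invertible 2-cells.

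Finally, let $\beta\colon g\Rightarrow g'$, and let $a$ and $a'$ represent $\alpha$ and $\beta\alpha$. By 2-cell induction there is $\sigma\colon a\Rightarrow a'$ with $\sigma v_0=\mathrm{id}$ and $\sigma v_1=\beta$. Interchange of $F\sigma$ with $\gamma^F$ gives $F(\beta\alpha)=F\beta\cdot F\alpha$. ∎

The functor $\mathrm{sSet}\to\mathrm{Cat}_\infty$ induces a morphism $\mathbb S\to\mathbb K$.

**5.3.2. Corollary.** *Restriction $\mathrm{Hom}(\mathbb K,\mathbb D)\to\mathrm{Hom}(\mathbb S,\mathbb D)$ is fully faithful. A morphism $\Phi$ lies in its essential image if each $\Phi_I$ inverts pointwise weak categorical equivalences and sends the end $A\times\{1\}\to A\times\Delta^1$ to a rari of the projection, for all $A\in\mathrm{sSet}^I$.*

*Proof.* The ∞-category $\mathrm{Cat}_\infty^I$ is the localization of $\mathrm{sSet}^I$ at the pointwise weak categorical equivalences [Cis19, Theorem 7.9.8]. Its homotopy $(2,1)$-category is $\mathbb K(I)_0$. Every cylinder in $\mathbb K(I)$ is equivalent to one of the form $A\times\Delta^1$. By Lemma 5.3.1, the map
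$$\mathrm{Ps}(\mathbb K(I),\mathcal L)\to\mathrm{Ps}(\mathrm{sSet}^I,\mathcal L)$$
is thus fully faithful for every $\mathcal L$, with image given by the two stated conditions.

Each factor of the limit in Definition 2.2.1 has this form, by cartesian closure. A limit of fully faithful maps is fully faithful, and an object lies in its image when all its components do. The components of $\Phi$ in positive degree are obtained from the $\Phi_I$ by postcomposition, which preserves both conditions. ∎

### 5.4 The free 2-derivator

**5.4.1. Theorem.** *For every 2-derivator $\mathbb D$, evaluation at the terminal ∞-category is a biequivalence*
$$\mathrm{Hom}_!(\mathbb K,\mathbb D)\xrightarrow{\ \simeq\ }\mathbb D(\mathbf1).$$

*Proof.* By Lemma 5.1.1 and Corollary 5.3.2, both $\mathrm{DFr}$ and $\mathrm{Hom}_!(\mathbb K,\mathbb D)$ embed fully faithfully in $\mathrm{Hom}(\mathbb S,\mathbb D)$. We first show that their images agree.

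Let $Z$ be a directed frame. By Propositions 5.1.3 and 5.2.2, (Der2) and Corollary 5.3.2, $\Phi_Z$ extends to a morphism $\bar\Phi_Z\colon\mathbb K\to\mathbb D$. The morphism $\tau\bar\Phi_Z$ is the factorization of $\Psi_Z$ through the localization $\mathcal P(\Delta)\to\mathrm{Cat}_\infty$, since the two agree on diagrams of simplicial sets. So $\bar\Phi_Z$ preserves left Kan extensions. It preserves cylinders by Proposition 5.2.2, and is therefore cocontinuous.

Conversely, let $\Phi\colon\mathbb K\to\mathbb D$ be cocontinuous. Each simplicial set is the homotopy colimit of its simplices in $\mathrm{Cat}_\infty$. So the restriction of $\Phi$ to $\mathbb S$ is $\Phi_Z$, where $Z=\Phi(\Delta^\bullet)$. As $\Phi$ preserves cones, $Z$ is a directed frame.

It remains to show that evaluation $\mathrm{DFr}\to\mathbb D(\mathbf1)$ is a biequivalence. By Corollary 4.3.4 and Lemma 4.1.1, we need only check that $\mathrm{DFr}$ is closed under cylinders. The cylinder on a directed frame $Z$ is $\bar\Phi_Z(\Delta^\bullet\times\Delta^1)$. The left biadjoint $-\times\Delta^1$ preserves cones in $\mathbb K(\mathbf1)$, and $\bar\Phi_Z$ preserves cones because it is cocontinuous. So this cylinder is again a directed frame. ∎

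**5.4.2. Corollary (the action of ∞-categories).** *For each $X\in\mathbb D(J)$ there is an essentially unique cocontinuous morphism $-\otimes X\colon\mathbb K\to\mathbb D(-\times J)$ with $\Delta^0\otimes X\simeq X$.*

*Proof.* The shifted 2-prederivator $\mathbb D(-\times J)$ is again a 2-derivator. ∎

**5.4.3. Corollary (unicity).** *Suppose that a 2-derivator $\mathbb E$, with an object $P\in\mathbb E(\mathbf1)$, has the universal property of Theorem 5.4.1. Then there is an essentially unique equivalence $\mathbb K\simeq\mathbb E$ carrying $\Delta^0$ to $P$.*

*Proof.* The two universal properties give cocontinuous morphisms in both directions, and identify their composites with the identities. ∎

**5.4.4. Corollary.** *A map of simplicial sets is a weak categorical equivalence if and only if it is inverted by every directed frame in every 2-derivator.*

*Proof.* One direction is Proposition 5.1.3. For the other, take the directed frame $\Delta^\bullet$ in $\mathbb K$. ∎

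## 6 Higher dimensions

The proof of Theorem 5.4.1 rests on the terminal object of a simplex. A 2-dimensional cell has no terminal object, and we now show that the theorem itself fails from that dimension on.

Fix $n\ge2$ and let $\mathcal V$ be the ∞-category of $(\infty,n)$-categories. It is cartesian closed and contains Joyal's cell category $\Theta_n$ as a dense full subcategory [Rez10, BSP21]. An $(\infty,n+1)$-category is a $\mathcal V$-enriched ∞-category $\mathcal K$ [GH15]. Its homotopy $(n+1)$-category $h\mathcal K$ is obtained by reflecting each hom-object into weak $n$-categories.

We put $\mathbb D_{\mathcal K}(I)=h(\mathcal K^I)$ and define $\mathrm{Hom}(\mathbb D_{\mathcal K},\mathbb D_{\mathcal L})$ by the end of Definition 2.2.1. Its 1-cells are called *transformations*. If $\mathcal K$ is cocomplete, each of its objects $X$ gives a cocontinuous morphism $-\otimes X\colon\mathbb D_{\mathcal V}\to\mathbb D_{\mathcal K}$.

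### 6.1 A cohomology class on products of cells

Let $\mathcal A\subset\mathcal V$ be the full subcategory of finite products of objects of $\Theta_n$. It is an ordinary category of strict $n$-categories, each with contractible classifying space. The complex constructed below is a simplicial refinement of Steiner's linearization [Ste04].

**6.1.1. Proposition.** *For each $d\geq1$ there is a finite-product-preserving functor $M$ from $\mathcal A$ to $d$-connected spaces such that $\lim_{\mathcal A}M$ has two points $z$ and $c$ in different components.*

*Proof.* For $A\in\mathcal A$, first identify 2-cells that are connected by higher cells. Let $A_k$ be the category whose objects are those of $A$ and whose arrows are the strings of $k$ vertically composable 2-cells. This defines a simplicial category $A_\bullet$, compatibly with products.

For a category $J$, let $\lambda(J)$ be the abelian group generated by its arrows, subject to $[gf]=[g]+[f]$. Each $A_k$ is connected, so there is an exact sequence
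$$0\to H_1(A_k)\to\lambda(A_k)\to\mathbb Z[\operatorname{ob}A]\to\mathbb Z\to0.$$
Let $C(A)$ be the chain complex with $\mathbb Z[\operatorname{ob}A]$ in degree $0$, and with the normalized complex of $\lambda(A_\bullet)$ shifted into degrees $\geq1$.

We claim that the augmentation $C(A)\to\mathbb Z$ is a quasi-isomorphism. It suffices to show that the simplicial group $H_1(A_\bullet)$ is acyclic. Since $H_1$ carries products of connected categories to direct sums, we may assume that $A\in\Theta_n$. Then $A_k$ is free on a graph with vertices $0,\dots,p$, whose edges from $i-1$ to $i$ are the $k$-simplices of some $\Delta^{m_i}$. So $H_1(A_\bullet)$ is a sum of the reduced free simplicial abelian groups on the $\Delta^{m_i}$, and is acyclic.

Next we claim that $L_k(A)=\lambda(A_k)/\lambda(A_0)$ preserves finite products. In $A_k\times B_k$ we have $(\alpha,\beta)=(\alpha,1)(1,\beta)$. So $L_k(A\times B)$ is generated by the classes $[\alpha,1_b]$ and $[1_a,\beta]$. For a 1-cell $g\colon b\to b'$, we have
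$$(\alpha,1_{b'})(1,g)=(1,g)(\alpha,1_b)\qquad\text{and}\qquad[1,g]=0.$$
As $B$ is connected, $[\alpha,1_b]$ is independent of $b$; similarly $[1_a,\beta]$ is independent of $a$. These classes define a surjective section of $L_k(A\times B)\to L_k(A)\times L_k(B)$. This proves the claim, as $L_k(\mathbf1)=0$.

Let $C^{>d}$ be the quotient of $C$ by its terms of degree $\le d$. Its terms are normalized groups of $L_\bullet$, so it preserves finite products. Let $M$ be the associated $d$-connected space under the Dold–Kan correspondence. Let $z$ be its zero point, and let $c$ be given by $\mathbb Z\simeq C\to C^{>d}$.

To see that $c\neq z$, restrict along the functor
$$\Delta\times\Delta\to\mathcal A,\qquad([p],[m])\mapsto[p]([m],\dots,[m]).$$
Write $N_k(m)$ for the normalized $k$-chains on $\Delta^m$. The restricted complex has
$$C_0=N_0(p),\qquad C_{k+1}=\lambda([p])\otimes N_k(m).$$

The derived limit of the cosimplicial group $N_k(\bullet)$ vanishes. Indeed, its normalized cochain complex is the quotient by the cofaces $d^1,\dots,d^m$. This has a basis consisting of the injections $[k]\to[m]$ whose image contains $1,\dots,m$. There is one for $m=k$ and one for $m=k+1$, and the differential sends the first to the second.

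So every term of $C$ has vanishing derived limit over $\Delta\times\Delta$. The map $C\to C^{>d}$ has bounded kernel, and therefore induces an equivalence on derived limits. As $\lim_{\Delta\times\Delta}\mathbb Z=\mathbb Z$, the restriction of $c$ is nonzero. ∎

### 6.2 Failure of the universal property

**6.2.1. Recall (enriched categories as presheaves).** For a $\mathcal V$-category $\mathcal K$ and $B\in\mathcal V$, let $\mathcal K_B$ be the ∞-category with the objects of $\mathcal K$ and mapping spaces $\mathrm{Map}(B,\hom(x,y))$. Composition uses the diagonal of $B$.

Enriched functors and natural transformations are the same as maps and transformations between the presheaves $\theta\mapsto\mathcal K_\theta$ on $\Theta_n$. This holds because $\mathcal V\subset\mathcal P(\Theta_n)$ is full and closed under products. A category enriched in $\mathcal P(\Theta_n)$ is a presheaf of categories with a constant space of objects, and that space is recovered at the terminal object of $\Theta_n$.

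We use two examples. The ∞-category $\mathcal V_B$ is the full subcategory of $\mathcal V_{/B}$ spanned by the projections $B\times A\to B$. The ∞-category $(\mathcal K^I)_B$ is the full subcategory of $(\mathcal K_B)^I$ spanned by the diagrams that come from $\mathcal K_1$.

**6.2.2. Theorem.** *For every $n\geq2$ there is a complete and cocomplete $(\infty,n+1)$-category $\mathcal K$, with objects $X$ and $Y$, such that $\hom(X,Y)$ is terminal but there are two inequivalent transformations*
$$(-\otimes X)\Rightarrow(-\otimes Y)\colon\mathbb D_{\mathcal V}\to\mathbb D_{\mathcal K}.$$
*In particular, evaluation at the point is not fully faithful on cocontinuous morphisms $\mathbb D_{\mathcal V}\to\mathbb D_{\mathcal K}$.*

*Proof.* Take $M$, $z$ and $c$ from Proposition 6.1.1, with $d=n+3$. Regard spaces as objects of $\mathcal V$, and extend $M$ to an endofunctor of $\mathcal V$ by left Kan extension. Then $M(\emptyset)=\emptyset$ and $M(1)=1$.

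The extension preserves binary products. This is because the functor $\mathcal A_{/A}\times\mathcal A_{/A'}\to\mathcal A_{/A\times A'}$ given by the product is a right adjoint, hence cofinal. Since $\mathcal A$ is dense, $z$ and $c$ extend to natural transformations $1_{\mathcal V}\Rightarrow M$.

*Two enrichments of $M$.* As $M$ preserves products, it induces functors $\mathcal V_B\to\mathcal V_{MB}$, naturally in $B$. For $t\in\{z,c\}$, compose these with pullback along $t_B\colon B\to MB$. This defines a $\mathcal V$-functor $M^t$ with underlying functor $M$. The naturality squares of $t$ at the projections $B\times A\to B$ make $t$ a $\mathcal V$-natural transformation $1\Rightarrow M^t$.

*The enrichments agree on homotopy $(n+1)$-categories.* Let $\pi\colon\Theta'\to\Theta_n$ be the left fibration whose fibre over $\theta$ is the space of paths from $c$ to $z$ in $M(\theta)$. These fibres are $(n+2)$-connected. Over $\Theta'$, the transformations $c$ and $z$ are homotopic. So after restricting presheaves to $\Theta'$ we have $M^c\simeq M^z$, and $c$ becomes a transformation $1\Rightarrow M^z$.

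Applying $(-)^I$ gives transformations between maps of presheaves
$$\pi^*(\mathcal V^I)_\bullet\to\pi^*(h(\mathcal V^I))_\bullet,$$
2-naturally in $I$. The target, and likewise its presheaf of arrow categories, takes values in ∞-categories with $n$-truncated mapping spaces.

For any presheaf $G$ with such values, the unit $G\to\pi_*\pi^*G$ is an equivalence. Indeed, at $\theta$ it is the diagonal from $G(\theta)$ to its power by the $(n+2)$-connected fibre of $\pi$. Restriction along $\pi$ therefore induces equivalences on spaces of maps into $G$, and hence on the ends that express naturality in $I$. So our transformations descend to $\Theta_n$.

By the universal property of $h$, we obtain a transformation $c'\colon1\Rightarrow M^z$ of endomorphisms of $\mathbb D_{\mathcal V}$. Its component at a diagram $A$ is $c_A\colon A\to MA$.

*The transformations $c'$ and $z$ are inequivalent.* Take $I=\mathcal A$ and let $A$ be the inclusion. The objects of $\mathcal A$ have contractible classifying spaces, so $\mathrm{Map}(A,MA)\simeq\lim_{\mathcal A}M$. The components of $c'$ and $z$ at $A$ lie in different path components of this space.

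*Passage to cocontinuous morphisms.* Let $\mathcal K$ be the comma $\mathcal V$-category $M^z\downarrow\mathcal V$, whose objects are triples $(A,C,MA\to C)$. Weighted limits in $\mathcal K$ are computed componentwise. The weighted colimit of a diagram $(A_i,C_i)$ has first component $\operatorname{colim}A_i$. Its second component is the pushout of
$$M(\operatorname{colim}A_i)\leftarrow\operatorname{colim}MA_i\to\operatorname{colim}C_i.$$
So $\mathcal K$ is complete and cocomplete.

The projections $P_1,P_2\colon\mathcal K\to\mathcal V$ have enriched left adjoints $G(A)=(A,MA,\mathrm{id})$ and $F(C)=(\emptyset,C)$, respectively. Put $X=F(1)$ and $Y=G(1)$. Then $F\simeq-\otimes X$ and $G\simeq-\otimes Y$, and $\hom(X,Y)\simeq M(1)$ is terminal.

The adjunction $F\dashv P_2$ passes to $\mathbb D_{\mathcal V}$ and $\mathbb D_{\mathcal K}$. It identifies transformations $F\Rightarrow G$ with transformations $1\Rightarrow P_2G=M^z$. The transposes of $z$ and $c'$ are the required pair. ∎

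**6.2.3. Remark.** The proof uses only that the spaces $\mathrm{Map}(\theta,\hom(x,y))$ in $h\mathcal K$ have bounded truncation level. By increasing $d$, the conclusion persists when $h$ is replaced by any fixed higher truncation. Thus retaining finitely many further dimensions of cells does not restore the universal property.
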